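\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{thmA}{Theorem}
\newtheorem{defA}[thmA]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ddef}[subsubsection]{Definition}

\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\scJ}{\mathscr{J}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}

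\title[Ringel duality via a ring of matrices]{Ringel duality for generalised ADR algebras via a ring of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulembier generalised the Auslander-Dlab-Ringel (ADR) algebras by attaching a
quasi-hereditary algebra to every semisimple system of ideals, and he determined
the Ringel duals of these algebras. We give a short proof of his theorem, which
uses only the definitions from the theory of quasi-hereditary algebras. A system
of ideals is a subring $\Gamma$ of a full matrix ring $M$. The tilting module is
$M/\Gamma$, and the two Ringel dual algebras are the quotients of $\Gamma$ by the
left and the right annihilator of this bimodule. The same proof covers the
standardly stratified case.
\end{abstract}

\maketitle

\section*{Introduction}

The {\em quasi-hereditary algebras} of Cline, Parshall and Scott~\cite{CPS} carry a
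distinguished tilting module, found by Ringel in~\cite{Ringel}. Its endomorphism
algebra, the {\em Ringel dual}, is again quasi-hereditary, but is usually hard to
identify. A natural test case is the {\em ADR algebra}~$\scA(R)$ of a finite
dimensional algebra~$R$, which was constructed by Auslander in~\cite{Auslander} and
shown to be quasi-hereditary by Dlab and Ringel in~\cite{DR}.

In~\cite{CE}, Conde and Erdmann identified the Ringel dual of $\scA(R)$ with
$\scA(R^{\op})^{\op}$ under a rigidity assumption on~$R$. Kalck and Karmazyn
obtained a similar formula in~\cite{KK}, for certain endomorphism algebras over
monomial algebras. In~\cite{Cou}, Coulembier determined the Ringel dual of every ADR
algebra, by working in the following larger class.

\begin{defA}[\cite{Cou}]\label{DefSys}
Let $d\ge1$ and set $n:=d+1$. A $d$-system of ideals in a ring~$R$ is a family
$\II=(I_{ij})_{1\le i,j\le n}$ of two-sided ideals with
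$$I_{ij}I_{jk}\subset I_{ik}\quad\mbox{for all $i,j,k$,}\qquad\mbox{and}\qquad
I_{ij}=R\quad\mbox{for $i\ge j$.}$$
It is called semisimple when the rings $R/I_{i,i+1}$, for $1\le i\le d$, are semisimple.
\end{defA}

Such a system gives a ring, under matrix multiplication, and a dual
system~$\mathring{\II}$ in~$R^{\op}$:
$$\scA(R,\II):=\bigoplus_{1\le i,j\le d}I_{ij}/I_{in},\qquad\qquad
\mathring{I}_{ij}:=I_{n+1-j,\,n+1-i}.$$

\begin{thmA}[Coulembier]\label{Main1}
If $\II$ is a semisimple system in a finite dimensional algebra~$R$, then
$\scA(R,\II)$ is quasi-hereditary, with Ringel dual $\scA(R^{\op},\mathring{\II})^{\op}$.
\end{thmA}

The proof in~\cite{Cou} is the only one we know in this generality. It builds a
heredity chain by induction on~$d$, and passes to standard modules and their
filtrations through results of~\cite{CPS, Ringel}. It then equips an array of
quotients of~$R$ with two actions, computes the centraliser in five steps, and
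shows in three further lemmata that this array is a tilting module.

Our purpose is to give a simpler proof. The idea is to postpone taking quotients,
and to work with the $n\times n$ matrices
$$\Gamma:=\{(x_{ij})\,|\,x_{ij}\in I_{ij}\}\;\subset\;M:=\Mat_n(R).$$
The columns of $\Gamma$ form a chain $R^n=C_1\supset C_2\supset\cdots\supset C_n$ of
projective $\Gamma$-modules. Theorem~\ref{Main1} comes out of the following description.

\begin{thmA}\label{Main2}
Keep the assumptions of Theorem~\ref{Main1}.
\begin{enumerate}[(i)]
\item The algebras $\scA(R,\II)$ and $\scA(R^{\op},\mathring{\II})^{\op}$ are the
quotients of\/ $\Gamma$ by the left and the right annihilator of $M/\Gamma$. They are
each other's centralisers on $M/\Gamma$.
\item The indecomposable projective, standard and tilting modules of $\scA(R,\II)$
are, respectively, the non-zero modules of the form
$$C_i\eps/C_n\eps,\qquad C_i\eps/C_{i+1}\eps,\qquad C_1\eps/C_{i+1}\eps,$$
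with $1\le i\le d$ and $\eps$ a primitive idempotent of~$R$.
\end{enumerate}
\end{thmA}

All the required filtrations are pieces of the chain, so no induction or heredity
chain is needed. The vanishing of extensions and the endomorphism ring both come
from one observation, Lemma~\ref{LemKey}: a homomorphism from a column to $M/\Gamma$
is multiplication by a row vector. We obtain all four parts of the detailed form
\cite[Theorem~5.1.2]{Cou} of Theorem~\ref{Main1}, as well as its extension
\cite[Proposition~5.1.5]{Cou} to standardly stratified algebras.

Several ingredients have precedents. Up to reindexing, $M/\Gamma$ is Coulembier's
bimodule, and he already presents the standard and tilting modules as quotients of
one projective module by another, see \cite[\S3.4 and \S4.3]{Cou}. Chains of
indecomposable tilting modules for ADR algebras appear in the work of
Conde~\cite{Conde} on ultra strongly quasi-hereditary algebras. The quotient
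$S/\Gamma$ of a ring epimorphism $\Gamma\hookrightarrow S$ is a classical source of
tilting modules, see~\cite{GL, AS}, and its endomorphism ring is studied
in~\cite{CX}. Inclusions of rings of matrices with entries in ideals were used by
Xi~\cite{Xi} and Y.~Chen~\cite{Chen} to construct derived equivalences. What we add
is that this point of view, applied to the ring $\Gamma$ with its one extra row and
column, reduces Theorem~\ref{Main1} to a few lines of matrix multiplication. None of
the results just mentioned is used below.

Section~\ref{SecPrel} fixes the definitions. In Section~\ref{SecGamma} we realise the
two algebras as quotients of~$\Gamma$, and in Section~\ref{SecT} we study $M/\Gamma$.
Both sections apply to arbitrary rings. The theorems are proved in
Section~\ref{SecMain}. Section~\ref{SecEx}, which is not needed for the proofs,
specialises them to ADR algebras.


\section{Preliminaries}\label{SecPrel}

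Rings are unital, algebras are finite dimensional over an arbitrary fixed field, and
modules are left modules unless stated otherwise.

\subsection{Idempotents}\label{SecIdem}
Let $R$ be an algebra with simple modules $L_R(\kappa)$, for $\kappa\in\Lambda_R$.
Choose primitive idempotents $\eps_\kappa$ such that $R\eps_\kappa$ is the projective
cover of $L_R(\kappa)$. We will use three elementary facts.
\begin{enumerate}[(a)]
\item An idempotent $\eps$ is primitive if and only if $\eps R\eps$ is local. Every
non-zero quotient of $R\eps$ then has simple top, and hence is indecomposable.
\item For an ideal $I$, we have $(R/I)\eps_\kappa\ne0$ if and only if $L_R(\kappa)$ is
an $R/I$-module. If in addition $R/I$ is semisimple, then $(R/I)\eps_\kappa$ is simple.
\item Any $\Gamma$-$R$-bimodule $N\simeq N\otimes_RR$ is, as a $\Gamma$-module, a
direct sum of copies of the modules $N\eps_\kappa$, with every $\kappa$ occurring.
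\end{enumerate}

\subsection{Quasi-hereditary algebras}
Let $A$ be an algebra with simple modules $L(\lambda)$ and projective covers
$P(\lambda)$, labelled by a set $\Lambda=\amalg_{i=1}^d\Lambda_i$. The elements of
$\Lambda_i$ are said to have {\bf level}~$i$, and we write $\lambda<\mu$ when $\lambda$
has smaller level than~$\mu$. For orders of this kind, the definitions of
\cite{CPS, CPSbook} read as follows.

\begin{ddef}
We call $(A,\le)$ {\bf standardly stratified} if each $P(\lambda)$ has a non-zero
quotient $\Delta(\lambda)$, the {\bf standard module}, such that
\begin{enumerate}
\item[(S1)] the kernel of $P(\lambda)\tto\Delta(\lambda)$ is filtered by modules
$\Delta(\mu)$ with $\mu>\lambda$;
\item[(S2)] $\Delta(\lambda)$ has no composition factor $L(\mu)$ with $\mu>\lambda$.
\end{enumerate}
We call it {\bf quasi-hereditary} if moreover
\begin{enumerate}
\item[(S3)] $\rad\Delta(\lambda)$ has no composition factor $L(\mu)$ with $\mu$ of the
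same level as~$\lambda$.
\end{enumerate}
\end{ddef}

\subsubsection{Ringel duality}\label{SecRingel}
In both settings, see \cite{Ringel} and \cite{Frisk}, the {\bf tilting module}
$T(\lambda)$ is the indecomposable module such that
\begin{enumerate}
\item[(T1)] $\Ext^1_A(\Delta(\mu),T(\lambda))=0$ for all $\mu\in\Lambda$;
\item[(T2)] $T(\lambda)$ contains $\Delta(\lambda)$, and the quotient is filtered by
standard modules.
\end{enumerate}
These conditions determine it up to isomorphism. Indeed, given two such modules, the
identity of $\Delta(\lambda)$ extends to morphisms in both directions, whose
composites are not nilpotent and hence invertible by Fitting's lemma.

The {\bf Ringel dual} of $(A,\le)$ is $\End_A(T)^{\op}$, for any finite direct sum $T$
of modules $T(\lambda)$ in which every $\lambda$ occurs. It is defined up to Morita
equivalence. (The convention in \cite{Frisk} gives the opposite algebra.)


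\section{The matrix ring of a system of ideals}\label{SecGamma}

In this section and the next, $\II$ is any $d$-system in any ring~$R$, and $n=d+1$.

\subsection{The chain of columns}
By Definition~\ref{DefSys}, the set $\Gamma=\{(x_{ij})\,|\,x_{ij}\in I_{ij}\}$ is a
subring of $M=\Mat_n(R)$ which contains all lower triangular matrices. In particular,
it contains the diagonal matrix units $e_1,\ldots,e_n$, and it contains $R$ as the
scalar matrices.

Let $v_1,\ldots,v_n$ be the standard basis of the module $R^n$ of column vectors, and put
$$C_j:=\Gamma v_j=\{c\in R^n\,|\,c_i\in I_{ij}\mbox{ for all $i$}\}.$$
This is the $j$-th column of $\Gamma$. It is a $\Gamma$-$R$-bimodule, and
$C_j\simeq\Gamma e_j$ is projective over~$\Gamma$. Since $I_{i1}=R$ and $v_{j+1}\in C_j$,
we have a chain
$$R^n=C_1\supset C_2\supset\cdots\supset C_n.$$

\subsection{Two quotients of $\Gamma$}
The $\Gamma$-bimodule $\mT:=M/\Gamma$ has left and right annihilator
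$$H:=\{x\in \Gamma\,|\,xM\subset\Gamma\}\qquad\mbox{and}\qquad
H':=\{x\in \Gamma\,|\,Mx\subset\Gamma\}.$$
Hence $\mT$ is an $A$-$B$-bimodule, faithful on both sides, for
$$A:=\Gamma/H\qquad\mbox{and}\qquad B:=\Gamma/H'.$$

\begin{lemma}\label{LemAB}
The ideal $H$ consists of the matrices with all columns in $C_n$. We have ring
isomorphisms $A\simeq\scA(R,\II)$ and $B\simeq\scA(R^{\op},\mathring{\II})^{\op}$.
\end{lemma}
\begin{proof}
The condition $xM\subset\Gamma$ says that $xR^n$ lies in every $C_j$, that is, in
$C_n$. This proves the first claim. The $(i,j)$-entry of $A$ is therefore
$I_{ij}/I_{in}$, which vanishes if $i=n$ or $j=n$. So $A\simeq\scA(R,\II)$.

Reflection in the antidiagonal, $(x_{ij})\mapsto(x_{n+1-j,\,n+1-i})$, is an
anti-isomorphism from $\Mat_n(R)$ to $\Mat_n(R^{\op})$. It sends $\Gamma$ onto the matrix
ring of $\mathring{\II}$ and exchanges left and right annihilators. The description
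of~$B$ thus follows from that of~$A$.
\end{proof}

\subsubsection{}
By the lemma, $HC_1\subset C_n$, so all subquotients of $C_1/C_n$ are $A$-modules.
Reading matrices column by column, we get isomorphisms of $A$-modules
\begin{equation}\label{EqCol}
Ae_j\simeq C_j/C_n\qquad\mbox{and}\qquad \mT e_j\simeq C_1/C_j,\qquad\mbox{for $1\le j\le n$,}
\end{equation}
which commute with right multiplication by~$R$.


\section{The bimodule $\mT$}\label{SecT}

\subsection{Homomorphisms to $\mT$}
Recall that the product $ca$ of a column vector $c$ and a row vector $a$, both of
length $n$, is an element of~$M$.

\begin{lemma}\label{LemKey}
Every $\Gamma$-linear map $\phi:C_i\to\mT$ is of the form $c\mapsto ca+\Gamma$, for some
row vector~$a$.
\end{lemma}
\begin{proof}
Since $v_i=e_iv_i$, the class $\phi(v_i)$ is represented by a matrix which vanishes
outside row~$i$. Such a matrix has the form $v_ia$. Then
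$\phi(\gamma v_i)=\gamma v_ia+\Gamma$ for all $\gamma\in\Gamma$.
\end{proof}

\subsection{Extensions and endomorphisms}

\begin{prop}\label{PropT}
\leavevmode
\begin{enumerate}[(i)]
\item We have $\Ext^1_A(C_i/C_{i+1},\mT)=0$, for $1\le i\le d$.
\item Right multiplication gives an isomorphism $B\simeq\End_A(\mT)^{\op}$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{LemKey}, any homomorphism $C_{i+1}\to\mT$ extends to $C_i$, by the same
formula. As $C_i$ is projective, this means $\Ext^1_\Gamma(C_i/C_{i+1},\mT)=0$. An
extension of $A$-modules which splits over $\Gamma$ splits over $A$, so part (i) follows.

The map in part (ii) is injective by definition of $B$. Take $\phi\in\End_A(\mT)$ and
apply Lemma~\ref{LemKey} to each column of $M=C_1^{\oplus n}$. This gives $n$ row
vectors, which form a matrix $a\in M$ with
$$\phi(x+\Gamma)=xa+\Gamma,\qquad\mbox{for all $x\in M$.}$$
Taking $x=1$ shows that $a\in\Gamma$.
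\end{proof}

\begin{rem}\label{RemDC}
Apply part (ii) to $\mathring{\II}$ and reflect in the antidiagonal. This shows that
$A$ is in turn the endomorphism ring of the right $B$-module~$\mT$, which gives the
double centraliser property of \cite[Proposition~4.2.2]{Cou}.
\end{rem}


\section{Main results}\label{SecMain}

We now assume that $R$ is an algebra. Then so are $\Gamma$, $B$ and $A=\scA(R,\II)$.

\subsection{Statement of results}
\subsubsection{}
For $1\le i\le d$, let $\Lambda_i$ be the set of pairs $(i,\kappa)$ for which $L_R(\kappa)$
is an $R/I_{i,i+1}$-module, so that $\Lambda_i$ labels the simple modules of $R/I_{i,i+1}$.
We order $\Lambda:=\amalg_i\Lambda_i$ by level. For $\lambda=(i,\kappa)\in\Lambda$ and
$\eps=\eps_\kappa$, we {\em define} the $A$-modules
$$P(\lambda):=C_i\eps/C_n\eps,\qquad \Delta(\lambda):=C_i\eps/C_{i+1}\eps,\qquad
T(\lambda):=C_1\eps/C_{i+1}\eps,$$
and we let $L(\lambda)$ be the top of $P(\lambda)$.

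\begin{thm}\label{ThmMain}
Assume that $\II$ is semisimple.
\begin{enumerate}[(i)]
\item The $L(\lambda)$, for $\lambda\in\Lambda$, are the simple $A$-modules, listed without
repetition, and the $P(\lambda)$ are their projective covers.
\item With standard modules $\Delta(\lambda)$, the algebra $(A,\le)$ is quasi-hereditary.
\item Its tilting modules are the $T(\lambda)$, and its Ringel dual is
$\scA(R^{\op},\mathring{\II})^{\op}$.
\item The kernel of $P(\lambda)\tto\Delta(\lambda)$ is zero or some $P(\mu)$, so it is projective.
\end{enumerate}
\end{thm}

\begin{prop}\label{PropGen}
For an arbitrary $d$-system $\II$, Theorem~\ref{ThmMain} holds with `standardly
stratified' in place of `quasi-hereditary'.
\end{prop}

\subsection{Proofs of results}
We prove both statements at once. Semisimplicity will be used only to check (S3).

\subsubsection{The steps of the chain}\label{SecSteps}
Fix $\kappa\in\Lambda_R$ and write $\eps=\eps_\kappa$. We have $C_i\eps\simeq\Gamma e_i\eps$,
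and the ring $e_i\eps\Gamma e_i\eps\simeq\eps R\eps$ is local. By \ref{SecIdem}(a), applied
to $\Gamma$, every non-zero quotient of $C_i\eps$ has simple top.

For $1\le i\le d$, the $k$-th entry of $C_i/C_{i+1}$ is $I_{ki}/I_{k,i+1}$. Hence, as $R$-modules,
\begin{equation}\label{EqStep}
e_k\,(C_i\eps/C_{i+1}\eps)\;\simeq\;
\begin{cases}0&\mbox{if $k>i$,}\\ (R/I_{i,i+1})\eps&\mbox{if $k=i$.}\end{cases}
\end{equation}
The module $C_i\eps$ is generated by $v_i\eps\in e_iC_i\eps$. So, by \ref{SecIdem}(b), we have
$C_i\eps\ne C_{i+1}\eps$ if and only if $(i,\kappa)\in\Lambda$. In other words, the non-zero
steps of the chain $C_1\eps\supset\cdots\supset C_n\eps$ are precisely the modules
$\Delta(i,\kappa)$. Discarding repeated terms in the chain, we find for $1\le j\le k\le n$ that
\begin{enumerate}[(a)]
\item $C_j\eps/C_k\eps$ is filtered by modules $\Delta(i,\kappa)$ with $j\le i<k$;
\item $C_j\eps/C_n\eps$ is zero or one of the $P(i,\kappa)$;
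\item $C_1\eps/C_j\eps$ is zero or one of the $T(i,\kappa)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{ThmMain} and Proposition~\ref{PropGen}]
Take $\lambda=(i,\kappa)\in\Lambda$ and put $\eps=\eps_\kappa$.

(i) By \eqref{EqCol} and \ref{SecSteps}, the module $P(\lambda)\simeq Ae_i\eps$ is projective
with simple top $L(\lambda)$. By \eqref{EqCol}, \ref{SecIdem}(c) and \ref{SecSteps}(b), the
regular module $A$ is a direct sum of such modules, so every simple module arises this way.
Since $L(\lambda)$ is a non-zero quotient of $\Delta(\lambda)$, which is generated by
$e_i\Delta(\lambda)$, equation \eqref{EqStep} shows that $i$ is the largest index with
$e_iL(\lambda)\ne0$, and that the $R$-module $e_iL(\lambda)$ has top $L_R(\kappa)$. Thus
$L(\lambda)$ determines~$\lambda$.

(ii) and (iv) The kernel of $P(\lambda)\tto\Delta(\lambda)$ is $C_{i+1}\eps/C_n\eps$. Hence
(S1) is \ref{SecSteps}(a) and part (iv) is \ref{SecSteps}(b). We have just seen that $e_k$
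does not annihilate any simple module of level~$k$, so (S2) follows from \eqref{EqStep}.
If $\II$ is semisimple, then $e_i\Delta(\lambda)$ is a simple $R$-module, by \eqref{EqStep}
and \ref{SecIdem}(b). It maps onto $e_iL(\lambda)\ne0$, so $e_i\rad\Delta(\lambda)=0$. This
gives (S3).

(iii) By \eqref{EqCol}, \ref{SecIdem}(c) and \ref{SecSteps}(c), the $A$-module $\mT$ is a direct
sum of modules $T(\mu)$, with every $\mu\in\Lambda$ occurring. Each standard module is a direct
summand of some $C_j/C_{j+1}$, so (T1) follows from Proposition~\ref{PropT}(i). The module
$T(\lambda)$ contains $\Delta(\lambda)$ with quotient $C_1\eps/C_i\eps$, so (T2) follows from
\ref{SecSteps}(a). As a non-zero quotient of $C_1\eps$, it is indecomposable. The $T(\lambda)$
are thus the tilting modules, and the Ringel dual of $A$ is
$$\End_A(\mT)^{\op}\;\simeq\;B\;\simeq\;\scA(R^{\op},\mathring{\II})^{\op},$$
by Proposition~\ref{PropT}(ii) and Lemma~\ref{LemAB}.
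\end{proof}

This proves Theorem~\ref{Main1}. Together with Lemma~\ref{LemAB},
Proposition~\ref{PropT}(ii) and Remark~\ref{RemDC}, it also proves Theorem~\ref{Main2}.

\begin{rem}
The isomorphism is compatible with the orders. Since $T(i,\kappa)\simeq\mT e_{i+1}\eps_\kappa$,
the corresponding projective $B$-module is $\Hom_A(\mT,T(i,\kappa))\simeq Be_{i+1}\eps_\kappa$.
Reflection in the antidiagonal sends $e_{i+1}\eps_\kappa$ to $e_{n-i}\eps_\kappa$, and
$\mathring{I}_{n-i,\,n-i+1}=I_{i,i+1}$. So the label $(i,\kappa)$ for $\II$ is matched with the
label $(n-i,\kappa)$ for $\mathring{\II}$, which reverses the order, as Ringel duality requires.
\end{rem}


\section{Example}\label{SecEx}

We explain how ADR algebras fit into the above. The statements are those of
\cite[Theorem~3]{Cou}. Let $R$ be an algebra whose radical $\scJ$ has nilpotency index~$d$,
and let $\scA(R)$ be the endomorphism algebra of the right module $\bigoplus_{l=1}^dR/\scJ^l$.

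\subsection{The ADR algebra}
The {\bf Jacobson system} of $R$ is the $d$-system
$$I_{ij}:=\{x\in R\,|\,x\scJ^{n-j}\subset\scJ^{n-i}\}.$$
It is semisimple because $\scJ\subset I_{i,i+1}$. Here $C_n=\bigoplus_{i=1}^n\scJ^{n-i}$.
The ring $\Gamma$ consists of the endomorphisms of the free right module $R^n$ which
preserve $C_n$, and $H$ consists of those with image in~$C_n$. Therefore
$$\scA(R,\II)\;\simeq\;\Gamma/H\;\simeq\;\End_R(R^n/C_n)\;\simeq\;\scA(R),$$
and Theorem~\ref{ThmMain} describes the Ringel dual of $\scA(R)$, with no condition on~$R$.

\subsection{The rigid case}
The left and right regular modules of $R$ are rigid, meaning that their radical and socle
filtrations coincide, precisely when
\begin{equation}\label{EqRigid}
\{x\in R\,|\,x\scJ^a=0\}\;=\;\scJ^{d-a}\;=\;\{x\in R\,|\,\scJ^ax=0\},\qquad\mbox{for $0\le a\le d$.}
\end{equation}
Assume this, and let $i\le j$. Then $x\in I_{ij}$ if and only if $x\scJ^{n-j}\scJ^{i-1}=0$, so
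$I_{ij}=\scJ^{j-i}$. The same holds for $R^{\op}$, whose Jacobson system is therefore
$\mathring{\II}$. Hence the Ringel dual of $\scA(R)$ is $\scA(R^{\op})^{\op}$, which is the
formula of Conde and Erdmann~\cite{CE}.

Conversely, if $\mathring{\II}$ is the Jacobson system of $R^{\op}$, then comparing the last
columns and the first rows of these two systems gives the two equalities in~\eqref{EqRigid}.


\end{document}
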